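\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{sit}[thm]{}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\Aut}{\operatorname{Aut}_{\rm hol}}
\newcommand{\AAut}{\operatorname{AAut}_{\rm hol}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\tV}{\tilde V}
\newcommand{\hV}{\hat V}
\newcommand{\hC}{\hat C}

\title{Holomorphic automorphisms of affine ruled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Key words}: affine ruled surface, Gizatullin surface, holomorphic automorphism, Danielewski hypersurface, Ahlfors theory}

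\begin{document}

\begin{abstract}
A normal affine surface is \emph{affine ruled} if it carries a nontrivial $\GG_a$-action. We determine all such surfaces on which the full group of holomorphic automorphisms has an open orbit with finite complement. They are exactly those for which the flows of complete algebraic vector fields already produce such an orbit. On every other affine ruled surface some algebraic curve is invariant under all holomorphic automorphisms. Moreover, every biholomorphism between two of these other surfaces respects either the ruling or a certain contraction onto a Gizatullin surface. As an application we classify up to biholomorphism the hypersurfaces $x^ny=Q(x,z)$, where $n\ge2$ and $Q(0,z)$ has at least two roots, all simple.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

One way to measure a transformation group is by the size of its orbits. A surface is called \emph{quasi-homogeneous} under a group if the group has an open orbit with finite complement. For algebraic automorphisms of affine surfaces the basic result is Gizatullin's theorem \cite{Gi}. Apart from $\A^1\times\A^1_*$ and the torus, the quasi-homogeneous surfaces are those that can be completed by a chain of rational curves. They are now called \emph{Gizatullin surfaces}.

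The same question for the group $\Aut(V)$ of all holomorphic automorphisms is raised by Kaliman, Kutzschebauch and Leuenberger \cite[\S1.1]{KKL}. As they point out, the complete holomorphic vector fields are not classified even on $\C^2$, and a holomorphic version of Gizatullin's theorem seemed out of reach. They solve an intermediate problem. Let $\AAut(V)\subseteq\Aut(V)$ be the subgroup generated by the flows of complete \emph{algebraic} vector fields. Then \cite[Theorem 1.4]{KKL} lists the normal affine surfaces that are quasi-homogeneous under $\AAut(V)$, the \emph{generalized Gizatullin surfaces}.

Here we answer the question for the full group when $V$ is \emph{affine ruled}. This means that $V$ is a normal affine surface with a surjective morphism $\pi:V\to B$ onto a smooth affine curve whose general fiber is $\A^1$. Equivalently, $V$ has a nontrivial $\GG_a$-action.

Instead of vector fields we study the entire curves that avoid a large compact subset of $V$. The remote fibers of $\pi$ are such curves, and so are their images under a holomorphic automorphism. Near a branch of the boundary divisor, the topology of the link restricts the degrees of holomorphic discs. Ahlfors' theory of covering surfaces then forces an entire curve which enters certain parts of the end of $V$ to be algebraic. This leads to the following theorem, where $D$ is the boundary divisor described in \ref{compl}.

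\begin{thm}\label{main}
For an affine ruled surface $V$ the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $V$ is quasi-homogeneous under $\Aut(V)$.
\item No nonempty closed analytic curve in $V$ is invariant under $\Aut(V)$.
\item $V$ is quasi-homogeneous under $\AAut(V)$.
\item Either $D$ is a chain of rational curves, or $B\cong\A^1$ and $D$ consists of a chain starting with the fiber at infinity and of two $(-2)$-curves attached to the last member of this chain.
\end{enumerate}
\end{thm}

The surfaces violating (iv) fall into two classes, called types (H) and (P); see Definition \ref{types}. The theorem is deduced from a description of their biholomorphisms.

\begin{thm}\label{main2}
Let $\Phi:V\to V'$ be a biholomorphism of affine ruled surfaces.
\begin{enumerate}[\rm(a)]
\item If $V$ has type {\rm(H)}, then so has $V'$, and $\Phi$ covers an isomorphism of the base curves.
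\item If $V$ has type {\rm(P)}, then so has $V'$. There are birational morphisms $V\to\hV$ and $V'\to\hV'$ onto Gizatullin surfaces, independent of $\Phi$ and not isomorphisms, such that $\Phi$ descends to a biholomorphism $\hV\to\hV'$.
\end{enumerate}
\end{thm}

We compare this with what was known. The equivalence of (iii) and (iv) is essentially contained in \cite{KKL}; the new assertion in Theorem \ref{main} is that (ii) implies (iv). In the opposite direction, the density property, which implies that $\Aut(V)$ is transitive, has been established for several classes of Gizatullin surfaces \cite{KK,AKP,An}. By Theorem \ref{main} a smooth affine ruled surface can have this property, or be holomorphically flexible, only if it satisfies (iv).

A second case of interest is that of the hypersurfaces $x^ny=Q(x,z)$. Their algebraic automorphisms and isomorphism classes are known from work of Makar-Limanov \cite{ML} and Poloni \cite{Po}. Holomorphically they behave differently, as was noticed by Freudenburg and Moser-Jauslin \cite{FM}. If $Q(0,z)$ has simple roots, they are covered by affine planes, so their Kobayashi and Eisenman pseudometrics vanish. Theorem \ref{dan} shows that for $n\ge2$ the number $n$ and the roots of $Q(0,z)$, up to an affine transformation, are a complete set of holomorphic invariants.

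Section \ref{prelim} introduces the types and constructs a second fibration. Section \ref{entire} contains the analytic part of the argument. Theorems \ref{main} and \ref{main2} are proved in section \ref{bihol}, and section \ref{class} treats the holomorphic classification.

We work over $\C$ and write $\A^1_*=\A^1\setminus\{0\}$. An \emph{entire curve} is a holomorphic map defined on $\C$. The Euler characteristic is denoted by $e$.

\section{Preliminaries on completions}\label{prelim}

\subsection{The four types}

\begin{sit}\label{fibers}
We use the following standard properties of a reducible fiber of a $\PP^1$-fibration on a smooth surface \cite[Chapter 3]{Mi}. It is a tree of smooth rational curves. It can be contracted onto any given component of multiplicity $1$. A $(-1)$-curve in it meets at most two other components, and at most one if it has multiplicity $1$.
\end{sit}

\begin{sit}\label{compl}
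Let $\pi:V\to B$ be an affine ruling. There are a smooth projective surface $\tV$ and a simple normal crossing divisor $D\subset\tV$ with the following properties; see \cite[\S\S1, 2.2]{FKZ3}.
\begin{enumerate}[(1)]
\item $\tV\setminus D$ is the minimal resolution of $V$, and $\pi$ extends to a $\PP^1$-fibration $\bar\pi:\tV\to\bar B$.
\item $D$ is a tree. It consists of a section $C_1$, of the fibers over $\bar B\setminus B$, which are irreducible, and of branches $D_1,\ldots,D_s$ at $C_1$ lying in the fibers over distinct points $b_1,\ldots,b_s\in B$.
\item All components of $D_1,\ldots,D_s$ have self-intersection $\le-2$.
\end{enumerate}
Indeed, by \ref{fibers} any vertical $(-1)$-curve in $D$ can be contracted without destroying the normal crossings. Elementary transformations in a fiber over $\bar B\setminus B$ allow us to prescribe $C_1^2$. If $B=\A^1$, we write $x=\pi$ and $C_0=\bar\pi^{-1}(\infty)$.

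The connected components of the union of those components of $\bar\pi^{-1}(b_j)$ that do not lie in $D$ are called \emph{feathers}. A feather meets $D$ in one point. As $V$ is affine, exactly one of its components is not contracted in $V$.

The scheme-theoretic fiber $\pi^{-1}(b)$ is smooth and connected if and only if $b\notin\{b_1,\ldots,b_s\}$. For under either condition $\bar\pi^{-1}(b)$ has only one component that gives a curve in $V$, and this component has multiplicity $1$. All other components would have self-intersection $\le-2$, so by \ref{fibers} there are none.
\end{sit}

\begin{defi}\label{mult}
Let $T$ be a tree of smooth rational curves of self-intersection $\le-2$, attached to a further curve in one point. If $T$ is a chain and is attached at one of its ends, let $m(T)$ be the absolute value of the determinant of its intersection matrix. Otherwise put $m(T)=\infty$. Thus $m(T)\ge2$, with equality only if $T$ is a single $(-2)$-curve.
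\end{defi}

If $B=\A^1$ and $D$ is not a chain, we write
$$
D=C_0+C_1+\cdots+C_t+T_1+\cdots+T_r .
$$
Here $C_0,\ldots,C_t$ is the chain leading from $C_0$ to the first branching component $C_t$, and $T_1,\ldots,T_r$, $r\ge2$, are the remaining branches at $C_t$.

\begin{defi}\label{types}
We say that $V$, with the given ruling and completion, has type
\begin{enumerate}
\item[(L)] if $D$ is a chain of rational curves;
\item[(D)] if $B=\A^1$, $r=2$, and $T_1,T_2$ are $(-2)$-curves;
\item[(H)] if $\sum_j\bigl(1-1/m(D_j)\bigr)>e(B)$;
\item[(P)] if $B=\A^1$, $s=1$, $D$ is not a chain, and $\sum_i\bigl(1-1/m(T_i)\bigr)>1$.
\end{enumerate}
\end{defi}

Exactly one of these cases occurs. Indeed, suppose that (H) fails. Then $B=\A^1_*$ and $s=0$, or $B=\A^1$ and $s\le2$. If $s=2$, both $D_j$ are $(-2)$-curves and we have (D) with $t=1$. If $s=1$ and $D$ is not a chain, then $t\ge2$ and $\sum(1-1/m(T_i))\ge1$, with equality exactly in case (D). In the remaining cases we have (L). Condition (iv) of Theorem \ref{main} says that the type is (L) or (D).

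\subsection{A second fibration}

In type (P) the fibration below is the correspondence fibration, which is constructed for Gizatullin surfaces in \cite[\S3.3]{FKZ2} and \cite[\S3.2]{FKZ3}. In type (D) it is a twisted $\A^1_*$-fibration of the kind used in \cite{KKL}.

\begin{lem}\label{psi}
Let $V$ have type {\rm(P)} or {\rm(D)}. There is a surjective morphism $\psi:V\to\A^1$ with general fiber $\A^1_*$ such that the following hold.
\begin{enumerate}[\rm(a)]
\item In type {\rm(D)} the morphism $(x,\psi):V\to\A^2$ is finite.
\item In type {\rm(P)} it extends to a proper morphism $V^+\to\A^2$, where
$$V^+=\tV\setminus(C_0\cup\ldots\cup C_{t-1}).$$
Moreover $\psi$ extends to a $\PP^1$-fibration $\bar\psi:W\to\PP^1$ on a smooth completion of $V^+$. The curve $C_t$ is a section of $\bar\psi$, the $T_i$ lie in distinct fibers, and
$$Z=(C_t\cup T_1\cup\ldots\cup T_r)\cap V^+$$
is a connected component of the part of the boundary of $V$ lying over $\A^1$.
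\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that $t\ge2$, and arrange that $C_1^2=0$. Consider a $0$-curve in the interior of a chain. Blowing up one of its two nodes and contracting the curve replaces the self-intersections $(a,0,b)$ by $(a-1,0,b+1)$ or $(a+1,0,b-1)$. By such steps we transform the chain $C_0,\ldots,C_t$ as follows:
$$
(0,0,w_2,\ldots,w_t)\ \rightsquigarrow\ (w_2,\ldots,w_{t-1},0,0,w_t).
$$
The curves $C_0$, $C_t$ and the $T_i$ survive.

In type (P) let $W$ be the resulting surface, and let $H,F,C_t$ be the last three members of the chain. As $W$ is rational and $F^2=0$, there is a $\PP^1$-fibration $\bar\psi:W\to\PP^1$ with $\bar\psi^{-1}(\infty)=F$. The curves $H$ and $C_t$ are sections, and all other boundary components lie in fibers.

In type (D) we continue at the last $0$-curve until $C_t^2=-1$, and call the result $W$. If $t=1$, we simply arrange that $C_1^2=-1$ and take $W=\tV$. Now $T_1+2C_t+T_2$ is the fiber over $\infty$ of a $\PP^1$-fibration $\bar\psi$. Let $H$ be the neighbor of $C_t$ in the chain. It is a $2$-section, and all other boundary components lie in fibers.

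In both cases $\bar\psi$ induces a morphism $\psi:V\to\A^1$ with general fiber $\A^1_*$. Since the boundary is a tree, it contains no full fiber other than $\bar\psi^{-1}(\infty)$. Hence $\psi$ is surjective. The function $x$ is not constant on a general fiber of $\psi$, so it has a pole at one of the two punctures. As $x$ has no pole along $C_t$, it has a pole along $H$.

By blowing up nodes of the chain in $\tV$ we obtain a surface $W'$ dominating $W$. Let $\Gamma$ be the chain from $C_0$ to $C_t$ in $W'$. Both $x$ and $\psi$ are morphisms $W'\to\PP^1$. The set $x^{-1}(\infty)$ is an initial segment of $\Gamma$ which contains $H$ but not $C_t$. In type (D) the set $\psi^{-1}(\infty)$ consists of all boundary components beyond $H$. In type (P) it consists of the members of $\Gamma$ strictly between $H$ and $C_t$. So the preimage of $\A^2$ under $(x,\psi)$ is $\tV\setminus D$ in the first case and $V^+$ in the second. This gives (a) and (b).
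\end{proof}

\begin{nota}\label{hat}
Let $V$ have type (P), and let $V^+\to\hV\to\A^2$ be the Stein factorization of $(x,\psi)$. The surface $\hV$ is normal and finite over $\A^2$. It is a Gizatullin surface, being completed by the chain $C_0,\ldots,C_{t-1}$. We use the following notation.
\begin{itemize}
\item $\sigma:V\to\hV$ is the induced birational morphism.
\item $\hC\subset\hV$ is the image of $C_t\cap V^+$.
\item $E\subset V$ is the image of the feathers that meet $Z$.
\item $\Sigma\subset\A^1$ is the set of values of $\psi$ at the points where $C_t$ meets a feather or one of the $T_i$.
\end{itemize}
\end{nota}

\begin{lem}\label{hatlem}
\begin{enumerate}[\rm(a)]
\item $E$ is nonempty. It is the union of the curves contracted by $\sigma$, and $\sigma$ maps $V\setminus E$ isomorphically onto $\hV\setminus\hC$.
\item $\psi$ maps $\hC$ isomorphically onto $\A^1$, and it maps $\hC\cap(\sigma(V)\cup\Sing\hV)$ onto $\Sigma$.
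\end{enumerate}
\end{lem}

\begin{proof}
The map $V^+\to\hV$ contracts exactly the complete curves in $V^+$. These are the exceptional curves of the resolution of $V$, the components of the $T_i$, and the components of the feathers that meet $Z$. This gives (a), except for the claim $E\ne\emptyset$.

Suppose that no feather meets $Z$. Contract $\bar\pi^{-1}(b_1)$ onto $C_2$, which has multiplicity $1$. As long as $C_t$ is not contracted, the $T_i$ are unchanged and contain no $(-1)$-curve. So $t\ge3$, and at some step $C_t$ is a $(-1)$-curve. It then meets $T_1$, $T_2$ and a third component leading to $C_2$. This contradicts \ref{fibers}.

The first claim in (b) holds because $C_t$ is a section of $\bar\psi$. Let $p\in\hC$. If $\psi(p)\notin\Sigma$, then $p$ is a smooth point outside $\sigma(V)$. If $\psi(p)\in\Sigma$, then either $p$ is the image of a feather, and so lies in $\sigma(V)$, or its preimage in $V^+$ is one of the $T_i$. In the latter case $p$ is singular, since $T_i$ contains no $(-1)$-curve.
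\end{proof}

\section{Entire curves near infinity}\label{entire}

\subsection{Discs near a branch}

The next lemma rests on the usual description of plumbed $3$-manifolds; see \cite{Neu}.

\begin{lem}\label{disc}
Let $u$ be a $\PP^1$-fibration on a smooth surface, and let $C$ be a section. Let $T\subset u^{-1}(b)$ be a connected curve which meets $C$ and whose components have self-intersection $\le-2$. Let $\Delta$ be a coordinate disc in the base centered at $b$. Then $(C\cup T)\cap u^{-1}(\bar\Delta)$ has an open neighborhood $U$ in $u^{-1}(\bar\Delta)$ with the following property. If $I\subset\C$ is a simply connected domain, $\gamma:I\to U\setminus(C\cup T)$ is holomorphic, and $u\circ\gamma:I\to\Delta$ is proper of degree $k$, then $k\ge m(T)$.
\end{lem}

\begin{proof}
Near $C$ we have a product $\bar\Delta\times(\text{disc})$ on which $u$ is the first projection. Let $U$ be obtained by plumbing this product with thin tubular neighborhoods of the components of $T$. Then $U\setminus(C\cup T)$ retracts onto a compact $3$-manifold $M_T$. The part lying over a thin annulus along $\partial\Delta$ retracts onto the torus $\partial M_T$.

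Up to a collar, $M_T$ is a union of pieces $P_A\times S^1$, one for each component $A$ of $T$. Here $P_A$ is a sphere with one hole for each neighbor of $A$ in $C\cup T$, and $S^1$ is the meridian of $A$. Call the component meeting $C$ the root of $T$. We claim:
\begin{enumerate}[(1)]
\item if $m(T)<\infty$, then $M_T$ is a solid torus, and the kernel of $\pi_1(\partial M_T)\to\pi_1(M_T)$ is generated by a class having intersection number $\pm m(T)$ with the meridian of $C$;
\item if $m(T)=\infty$, then $\pi_1(\partial M_T)\to\pi_1(M_T)$ is injective.
\end{enumerate}
The claim concerns only the plumbing, and we prove it for all trees as in Definition \ref{mult}.

In case (1) let $-a_1,\ldots,-a_l$ be the self-intersections, starting at the root. Let $\mu_1,\ldots,\mu_l$ be the meridians, $\mu_0$ the meridian of $C$, and $\mu_{l+1}=0$. The pieces are thickened tori and one solid torus, and the relations are $\mu_{i-1}+\mu_{i+1}=a_i\mu_i$. Hence $\mu_l$ generates $\pi_1(M_T)\cong\mathbb Z$. We have $\mu_0=m(T)\mu_l$ and $\mu_1=q\mu_l$ with $q$ prime to $m(T)$. So the kernel is generated by $m(T)\mu_1-q\mu_0$.

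For (2) we use induction on the number of components. If only one branch $T'$ of $T$ is attached to the root, then $m(T')=\infty$, and $M_T$ is $M_{T'}$ with a collar added. Otherwise at least two branches $T'$ are attached to the root $A$. Glue to $P_A\times S^1$ those $M_{T'}$ which are solid tori. By (1) we get a Seifert manifold over a disc with holes and with cone points of orders $m(T')\ge2$. The total number of holes and cone points is at least two, so all its boundary tori are $\pi_1$-injective. The remaining $M_{T'}$ have $\pi_1$-injective boundary by induction. Now (2) follows from van Kampen's theorem.

Finally, the preimage in $I$ of a circle close to $\partial\Delta$ is a loop which winds $k$ times around this circle. Its image under $\gamma$ gives a class in $\pi_1(\partial M_T)$ that has intersection number $\pm k$ with the meridian of $C$. This class is trivial in $\pi_1(M_T)$. Hence $m(T)$ is finite and divides $k$.
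\end{proof}

\subsection{Islands}

\begin{sit}\label{ahlfors}
We recall two theorems of Ahlfors \cite{Ah}; see also \cite[Chapter XIII]{Nev}. Let $X_0\subset\C$ be a compact domain bounded by finitely many disjoint circles. Let $X\subset\C$ be a compact connected domain with piecewise analytic boundary, and let $f:X\to X_0$ be holomorphic and nonconstant. For a subdomain $Y\subseteq X_0$ bounded by circles, let $S(Y)$ be the area of $f$ over $Y$, counted with multiplicity, divided by the area of $Y$. Put $S=S(X_0)$. Let $L$ be the length of the part of $f(\partial X)$ lying in the interior of $X_0$, again with multiplicity. Then
\begin{equation}\label{cov}
|S-S(Y)|\le hL\qquad\text{and}\qquad \max(0,-e(X))\ge-e(X_0)\,S-hL,
\end{equation}
where $h$ depends only on $X_0$ and $Y$.
\end{sit}

An \emph{island} of an entire function $f$ over a disc $\Delta$ is a bounded component of $f^{-1}(\Delta)$. It is simply connected by the maximum principle, and $f$ maps it properly onto $\Delta$. We need the form of Ahlfors' islands theorem which involves only one component of a sublevel set. Results of this kind are classical, cf.\ \cite{Ts}; we include a proof.

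\begin{lem}\label{island}
Let $f$ be a nonconstant entire function, $\Delta$ a disc, and $G$ a component of $f^{-1}(\Delta)$. Let $\Delta_1,\ldots,\Delta_q$ be discs whose closures are disjoint and contained in $\Delta$. Suppose that every island over $\Delta_j$ contained in $G$ has degree at least $m_j$, where $1\le m_j\le\infty$. Then $\sum_j(1-1/m_j)\le1$.
\end{lem}

\begin{proof}
The hypothesis persists if we enlarge the $\Delta_j$ slightly, or shrink $\Delta$ slightly and pass to a component inside $G$. So we may assume that no critical value of $f$ lies on the boundary circles. Suppose that
$$\delta=q-1-\sum_j1/m_j>0 .$$
Put $G_R=G\cap\{|\zeta|<R\}$ and
$$
A(R)=\int_{G_R}|f'|^2,\qquad L(R)=\int_{G\cap\{|\zeta|=R\}}|f'|\,|d\zeta| .
$$
For all but countably many $R$, the circle $|\zeta|=R$ is transversal to the preimages of all boundary circles. By the maximum principle, $\bar G_R$ is then a finite union of closed Jordan domains. We regard it as a covering of $\bar\Delta$ and add up the inequalities \eqref{cov} over its components. Below, $O(L)$ denotes terms bounded by $L(R)$ times a constant independent of $R$.

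Let $P=\bar\Delta\setminus\bigcup\Delta_j$, so that $-e(P)=q-1$. Let $n$ be the number of islands over the $\Delta_j$ that are contained in $G_R$. Consider a component $X$ of $f^{-1}(P)\cap\bar G_R$. Each inner boundary curve of $X$ is mapped to some $\partial\Delta_j$ and bounds an island in $G_R$. Different curves bound different islands. Hence the sum of the numbers $\max(0,-e(X))$ is at most $n$, and \eqref{cov} gives
$$
(q-1)S-O(L)\le n\le\sum_j S(\Delta_j)/m_j\le S\sum_j1/m_j+O(L).
$$
Thus $\delta S\le O(L)$, that is, $A(R)\le cL(R)$ for a constant $c$.

By the Cauchy--Schwarz inequality, $L(R)^2\le2\pi RA'(R)$ for almost all $R$. Choose $R_0$ with $A(R_0)>0$. Then
$$
\frac1{A(R_0)}\ge\int_{R_0}^\infty\frac{A'(R)}{A(R)^2}\,dR\ge\int_{R_0}^\infty\frac{dR}{2\pi c^2R}=\infty,
$$
which is absurd.
\end{proof}

\subsection{Curves avoiding a compact set}

\begin{prop}\label{curves}
\begin{enumerate}[\rm(a)]
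\item If $V$ has type {\rm(H)}, there is a compact set $K\subset V$ such that every entire curve in $V\setminus K$ lies in a fiber of $\pi$.
\item Let $V$ have type {\rm(P)}, and let $\rho>0$ be large. There are a compact set $K\subset V$ and an open neighborhood $U$ of $Z\cap\{|\psi|<\rho\}$ in $V^+\cap\{|\psi|<\rho\}$ such that every entire curve in $V\setminus K$ which meets $U$ lies in a fiber of $\psi$.
\end{enumerate}
\end{prop}

\begin{proof}
We take all neighborhoods disjoint from the exceptional curves of the resolution, and we include $\Sing V$ in $K$.

(a) If $B$ is neither $\A^1$ nor $\A^1_*$, then every holomorphic map $\C\to B$ is constant. So let $B\subseteq\A^1$. Choose discs $\Delta_j$ centered at the $b_j$ with disjoint closures in $B$. Let $U_j$ be the neighborhood given by Lemma \ref{disc} for $\bar\pi$, $C_1$, $D_j$ and $\Delta_j$. The set $\bar\pi^{-1}(\bar\Delta_j)\setminus U_j$ is compact and does not meet $D$. Let $K$ contain the images of these sets in $V$.

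Let $\gamma$ be an entire curve in $V\setminus K$, and suppose that $f=\pi\circ\gamma$ is not constant. An island of $f$ over $\Delta_j$ is mapped by $\gamma$ into $U_j\setminus D$. So it has degree at least $m(D_j)$. If $B=\A^1_*$, we add a small disc centered at $0$. There is no island over it, so it contributes $1$ to the sum in Lemma \ref{island}. In both cases this sum exceeds $1$ by (H). Applying the lemma with a large disc $\Delta$ gives a contradiction.

(b) Let $\Delta=\{|w|<\rho\}$, where $\rho$ is so large that $\Delta$ contains the points $\psi(T_i)$. Choose discs $\Delta_i$ centered at these points with disjoint closures in $\Delta$. Let $U_i$ be given by Lemma \ref{disc} for $\bar\psi$, $C_t$, $T_i$ and $\Delta_i$.

The part of the boundary of $V$ in $\bar\psi^{-1}(\bar\Delta)$ is the disjoint union of $Z\cap\bar\psi^{-1}(\bar\Delta)$ and another compact set. Choose disjoint open neighborhoods $U'$ and $U''$ of these two sets in $\bar\psi^{-1}(\bar\Delta)$. Shrinking $U'$, we may assume that $U'\cap\bar\psi^{-1}(\bar\Delta_i)\subseteq U_i$ for all $i$. Let $K$ contain the image in $V$ of the compact set $\bar\psi^{-1}(\bar\Delta)\setminus(U'\cup U'')$, and put $U=U'\cap\bar\psi^{-1}(\Delta)$.

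Let $\gamma$ be an entire curve in $V\setminus K$ with $\gamma(\zeta_0)\in U$, and suppose that $f=\psi\circ\gamma$ is not constant. Let $G$ be the component of $f^{-1}(\Delta)$ containing $\zeta_0$. Then $\gamma(G)\subseteq U'\cup U''$, and so $\gamma(G)\subseteq U'$ by connectedness. By Lemma \ref{disc} every island over $\Delta_i$ in $G$ has degree at least $m(T_i)$. In view of (P) this contradicts Lemma \ref{island}.
\end{proof}

\section{Biholomorphisms and quasi-homogeneity}\label{bihol}

\subsection{Types (H) and (P)}

We begin with an elementary observation.

\begin{lem}\label{factor}
Let $u:V\to B$ be a surjective morphism onto a smooth curve with irreducible general fiber. Let $h$ be a holomorphic map from $V$ to a Riemann surface. If $dh\wedge du=0$ on a nonempty open subset of $V\setminus\Sing V$, then $h=g\circ u$ with $g$ holomorphic on $B$.
\end{lem}

\begin{proof}
By the identity theorem $h$ is constant on the general fibers of $u$. This defines $g$ outside a finite set. Let $b$ belong to this set, and let $u(p)=b$. Since $u$ is open, $g$ maps a small punctured neighborhood of $b$ into a coordinate disc around $h(p)$. Hence $g$ extends to $b$.
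\end{proof}

\begin{thm}\label{thmH}
Let $\Phi:V\to V'$ be a biholomorphism of surfaces of type {\rm(H)}. Then $\pi'\circ\Phi=\beta\circ\pi$ for an isomorphism $\beta:B\to B'$. Moreover, a subgroup of finite index in $\Aut(V)$ preserves every fiber of $\pi$.
\end{thm}

\begin{proof}
Let $K'\subset V'$ be as in Proposition \ref{curves}(a). As $B$ is not compact, the fibers of $\pi$ over some nonempty open subset of $B$ are affine lines disjoint from $\Phi^{-1}(K')$. Hence $\pi'\circ\Phi$ is constant on each of them, and Lemma \ref{factor} gives $\beta$. The same argument for $\Phi^{-1}$ shows that $\beta$ is biholomorphic. A biholomorphism of smooth affine curves is algebraic.

Now let $V'=V$. By \ref{compl}, $\beta$ permutes $b_1,\ldots,b_s$. The curve $B\setminus\{b_1,\ldots,b_s\}$ has Euler characteristic $e(B)-s$, which is negative by (H). So it has only finitely many automorphisms.
\end{proof}

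\begin{thm}\label{thmP}
Let $\Phi:V\to V'$ be a biholomorphism of surfaces of type {\rm(P)}. With Notation \ref{hat}, there is a biholomorphism $\hat\Phi:\hV\to\hV'$ such that $\hat\Phi\circ\sigma=\sigma'\circ\Phi$. We have $\Phi(E)=E'$ and $\hat\Phi(\hC)=\hC'$. In the coordinates $\psi$ and $\psi'$, the map $\hC\to\hC'$ is an affine transformation sending $\Sigma$ onto $\Sigma'$.
\end{thm}

\begin{proof}
Fix a large $\rho$, let $K$ and $U$ be as in Proposition \ref{curves}(b), and put $N=U\setminus Z\subset V$. Let $u$ be one of the functions $x'$, $\psi'$ on $V'$. We claim that $h=u\circ\Phi$ is bounded on $N$.

Choose $R$ such that for $|c|>R$ the fiber $u^{-1}(c)$ is isomorphic to $\A^1$ or $\A^1_*$ and does not meet $\Phi(K)$. There is nothing to prove if $|h|\le R$ on $N$. Otherwise the open set $N\cap\{|h|>R\}$ is nonempty. The level curve of $h$ through any of its points is the image of an entire curve which avoids $K$ and meets $U$. Hence $\psi$ is constant on this level curve, and $dh\wedge d\psi=0$ on the open set. By Lemma \ref{factor}, $h=g\circ\psi$ with $g$ entire. Since $|\psi|<\rho$ on $N$, the claim follows in this case too.

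Let $v$ be a regular function on $\hV'$. It is integral over $\C[x',\psi']$, so $v\circ\sigma'\circ\Phi$ is bounded on $N$ as well. As $\rho$ is arbitrarily large, Riemann's extension theorem extends this function holomorphically to $V^+$. The map $V^+\to\hV$ is proper with connected fibers and $\hV$ is normal, so the extension descends to $\hV$. Applying this to the coordinates of a closed embedding of $\hV'$ in an affine space, we obtain a holomorphic map $\hat\Phi$ with $\hat\Phi\circ\sigma=\sigma'\circ\Phi$. The same construction for $\Phi^{-1}$ gives its inverse.

It follows that $\Phi$ maps the curves contracted by $\sigma$ onto those contracted by $\sigma'$. By Lemma \ref{hatlem}(a) we get $\Phi(E)=E'$, and then $\hat\Phi(\hV\setminus\hC)=\hV'\setminus\hC'$. So $\hat\Phi$ induces a biholomorphism $\hC\to\hC'$ of affine lines, which is an affine map. It sends $\Sigma$ onto $\Sigma'$ by Lemma \ref{hatlem}(b), because $\hat\Phi$ maps $\sigma(V)$ onto $\sigma'(V')$ and $\Sing\hV$ onto $\Sing\hV'$.
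\end{proof}

\subsection{Proof of the main theorems}

Part (b) of the following lemma is also covered by \cite{KKL}. We give the short argument, since our normal form of the boundary differs from the one used there.

\begin{lem}\label{orbit}
\begin{enumerate}[\rm(a)]
\item In type {\rm(P)} the group $\AAut(V)$ has an open orbit.
\item In types {\rm(L)} and {\rm(D)} it has an open orbit with finite complement.
\end{enumerate}
\end{lem}

\begin{proof}
In type (L), $V$ is a Gizatullin surface or $\A^1\times\A^1_*$. These are quasi-homogeneous under $\AAut(V)$ by \cite{Gi} and \cite[Theorem 1.4(1)]{KKL}.

Let $V$ have type (P) or (D). Over a suitable Zariski open subset of $\A^1$, the vector fields along the fibers of $\psi$ that vanish at both punctures form a line bundle. Take a nonzero rational section and multiply it by a suitable polynomial in $\psi$. We obtain a regular vector field $\eta$ on $V$ which vanishes on finitely many fibers, including all special ones. On every other fiber it is a nonzero multiple of $w\,\partial/\partial w$. Hence $\eta$ is complete. In the same way we get a complete field $\xi$ which vanishes on finitely many fibers of $x$ and generates translations on all others. The two fields are independent at a general point, which gives (a).

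In type (D) the map $(x,\psi)$ is finite, so the set $F$ of common zeros of $\xi$ and $\eta$ is finite. Suppose that $\xi(p)\ne0$. The $\xi$-orbit of $p$ is a fiber of $x$, and $\psi$ is not constant on it. At a general point of this fiber $\eta$ is therefore nonzero and transversal to it. So the $\AAut(V)$-orbit of $p$ is open. The same holds if $\eta(p)\ne0$. Since $V\setminus F$ is connected, it lies in one orbit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{orbit}(b) gives (iv)$\Rightarrow$(iii), and (iii)$\Rightarrow$(i)$\Rightarrow$(ii) are clear. Suppose that (iv) fails. In type (H), the union of the images of one fiber of $\pi$ under $\Aut(V)$ is an invariant algebraic curve by Theorem \ref{thmH}. In type (P), the curve $E$ is invariant by Theorem \ref{thmP} and nonempty by Lemma \ref{hatlem}. So (ii) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
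In type (H) the group $\Aut(V)$ has no open orbit. In type (P) it has an open orbit and an invariant curve. In types (L) and (D) it has an open orbit and no invariant curve. Hence the types (H) and (P) depend only on the complex space $V$. It remains to apply Theorems \ref{thmH} and \ref{thmP}.
\end{proof}

\section{Holomorphic classification}\label{class}

\subsection{Surfaces of type (H)}

For these surfaces the classification reduces to local data at the special fibers.

\begin{cor}\label{classH}
Two surfaces $V$, $V'$ of type {\rm(H)} are biholomorphic if and only if there is an isomorphism $B\cong B'$ under which $\pi$ and $\pi'$ are holomorphically isomorphic locally over the base.
\end{cor}

\begin{proof}
The condition is necessary by Theorem \ref{thmH}. For the converse let $B=B'$. Choose a Zariski open subset $B^\circ\subseteq B$ over which both rulings are algebraically trivial, with fiber coordinates $w$ and $w'$.

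Let $b\in B\setminus B^\circ$, with local parameter $\tau$. Over a punctured disc around $b$ the given local isomorphism $\Phi_b$ has the form $w'=a_bw+c_b$. The functions $a_b$, $c_b$ are meromorphic at $b$, since $w$, $w'\circ\Phi_b$ and $\partial/\partial w$ are meromorphic along $\pi^{-1}(b)$. For large $k$ the fields $\tau^k\partial/\partial w$ and $\tau^kw\,\partial/\partial w$ extend across $\pi^{-1}(b)$ and vanish on it. Their multiples by holomorphic functions of $\tau$ are complete. Hence every map
$$w\mapsto(1+O(\tau^k))\,w+O(\tau^k)$$
extends to an automorphism of $V$ over a small disc around $b$.

By the theorems of Weierstrass and Mittag-Leffler on the open Riemann surface $B$, there are meromorphic functions $a$, $c$ on $B$ with the following properties. Both are holomorphic on $B^\circ$, the function $a$ has no zero there, and at each $b\in B\setminus B^\circ$
$$a/a_b=1+O(\tau^k),\qquad (c-c_b)/a_b=O(\tau^k).$$
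Near $b$ the map $w'=aw+c$ is the composition of $\Phi_b$ with an automorphism as above. So it extends to a biholomorphism $V\to V'$.
\end{proof}

\subsection{An example: Danielewski hypersurfaces}

Let $n\ge1$, and let $Q\in\C[x,z]$ be such that $Q(0,z)$ has degree $d\ge2$ and simple roots $z_1,\ldots,z_d$. Put
$$V_{n,Q}=\{x^ny=Q(x,z)\}\subset\A^3 .$$

\begin{thm}\label{dan}
Let $n\ge2$. The surfaces $V_{n,Q}$ and $V_{n',Q'}$ are biholomorphic if and only if $n=n'$ and an affine transformation of $\C$ maps the roots of $Q(0,z)$ onto the roots of $Q'(0,z)$.
\end{thm}

\begin{proof}
In $\PP^1\times\PP^1$ let $C_0=\{x=\infty\}$, $C_1=\{z=\infty\}$ and $C_2=\{x=0\}$. Over each point $(0,z_i)$ blow up $n$ times, following the branch of $Q=0$. This gives a completion of $V_{n,Q}$ as in \ref{compl}, in which the last exceptional curves are the feathers. We have $t=2$, $r=d$ and $C_2^2=-d$. Each $T_i$ is a chain of $n-1$ curves of self-intersection $-2$, so $m(T_i)=n$. For $d\ge3$ the surface has type (P), with $\psi=z$, $\hV=\A^2$ and $\Sigma=\{z_1,\ldots,z_d\}$.

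The Euler characteristic of $V_{n,Q}$ is $d$. Its first homology at infinity has order equal to the absolute value of the determinant of $D$, which is $dn^{d-1}$; cf.\ \cite{Fi}. Both formulas hold for $n=1$ too. So $d$ and $n$ are topological invariants. If $d=2$, any two sets of roots are affinely equivalent. If $d\ge3$, the necessity follows from Theorem \ref{thmP}.

For the converse it suffices to show that $V_{n,Q}$ is biholomorphic to $x^ny=Q(0,z)$. For $f\in\C[z]$ and $k\ge1$, conjugate $(x,z)\mapsto(x,z+x^k)$ by $(x,z)\mapsto(xe^{f(z)},z)$. The result is an automorphism of $\C^2$ of the form
$$(x,z)\mapsto\bigl(x(1+O(x^k)),\ z+x^ke^{kf(z)}\bigr).$$
It fixes the line $x=0$ pointwise. It maps a branch $z=z_i+a_ix^k+O(x^{k+1})$ to a branch of the same form with $a_i$ replaced by $a_i+e^{kf(z_i)}$. The numbers $e^{kf(z_i)}$ can be prescribed arbitrarily in $\C\setminus\{0\}$. Hence a composition of two such automorphisms makes all $a_i$ zero.

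Doing this for $k=1,\ldots,n-1$, we find an automorphism of $\C^2$ that maps the branches of $Q=0$ at the points $(0,z_i)$ to the lines $z=z_i$, modulo $x^n$. It matches the two sequences of blowups, and so it lifts to the required biholomorphism.
\end{proof}

\begin{rem}
For fixed $n\ge2$ and $d\ge3$ we obtain a family, depending on $d-2$ parameters, of diffeomorphic but pairwise non-biholomorphic affine surfaces, each covered by affine planes. Our method does not classify the surfaces of types (L) and (D) up to biholomorphism. In particular it leaves open whether Theorem \ref{dan} holds for $n=1$. Nor does it decide the quasi-homogeneity problem for affine surfaces without a $\GG_a$-action.
\end{rem}

\end{document}
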